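\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eje}{Example}[section]
\newtheorem{nota}[teor]{Remark}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\kk{{\boldsymbol k}}
\def\dd{{\boldsymbol d}}
\def\d{\partial}
\def\db{\bar\partial}
\def\FF{\mathcal F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Multisummability for nonlinear singular PDEs]{Multisummability of formal solutions of nonlinear singular partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a multisummability theorem for formal power series solutions of fully nonlinear holomorphic systems of PDEs of any order, in any number of variables and with any number of levels. The data are only germs, and space derivatives may lie on the Newton polygon. The main hypothesis is that the roots of certain symbols, attached to the vertices of the polygon, lie in the closed left half-plane. For linear equations of Euler type with one level this condition is necessary and sufficient. As an application we obtain multisummability in a monomial, and in an analytic germ, for singularly perturbed PDEs of arbitrary order.
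\end{abstract}

\maketitle

\section{Introduction}

Formal power series solutions of holomorphic ordinary differential equations are multisummable. This theorem of Braaksma \cite{Br}, see also \cite{RS}, attaches true solutions to formal ones in a canonical way. The levels and the singular directions are read from the Newton polygon of the linearized equation.

No such statement holds for all partial differential equations. For the heat equation, summability requires analytic continuation of the data to infinity \cite{LMS}, and many later results assume entire data, see e.g., \cite{TY}. The question is then to identify the equations for which germs of data suffice. The general answer known to us is due to \=Ouchi \cite{Ou1,Ou2}. It concerns perturbations of ordinary differential equations, in which no space derivative lies on the boundary of the Newton polygon. Beyond that class there are results for several families of first order equations, e.g., \cite{LCZ,YY}.

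One of these families leads to summability in a monomial, introduced in \cite{CDMS} and extended to analytic germs in \cite{MS}. Carrillo \cite{Ca} proved that the formal solution of
\begin{equation}\label{first}
x^\alpha\varepsilon^{\alpha'}\left(\mu_1x_1\d_{x_1}+\cdots+\mu_nx_n\d_{x_n}\right)y=G(x,\varepsilon,y),\qquad \mu_j>0,
\end{equation}
is $1$--summable in $x^\alpha\varepsilon^{\alpha'}$ when $\d_yG(0)$ is invertible. His proof uses a Borel transform that turns the vector field on the left into a multiplication operator, so it is tied to one vector field and one level. For equations of higher order, or singular along other germs, Gevrey estimates were obtained in \cite{CH,CL}.

In this paper we treat general systems
\begin{equation}\label{main}
F\big(t,x,((t\d_t)^j\d_x^\gamma u)_{j+|\gamma|\le m}\big)=\hat g(t,x),\qquad (t,x)\in(\C\times\C^n,0),\quad u\in\C^N,
\end{equation}
where $F$ is holomorphic and $\hat g$ is multisummable, for instance zero. Let $\hat u=\sum u_j(x)t^j$ be a formal solution. Each slope $k$ of the Newton polygon of the linearization carries a symbol $\Delta_k(t,x,\tau,\xi)$, with principal part $\chi_k(x,\tau,\xi)$. Besides a non-degeneracy condition on the order, we require two things. The coefficient of $\xi^\gamma$ in $\Delta_k$ must vanish to order $|\gamma|$ at $x=0$, and
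\begin{equation}\label{stab}
\chi_k(x,\tau,\d\rho(x))\ne0\qquad\text{for }\re\tau>0,
\end{equation}
for some real function $\rho$ with a non-degenerate minimum at the origin, such as $|x|^2$. Our main result (Theorem \ref{Main}) states that $\hat u$ is then multisummable, outside an explicit finite set of directions, as soon as it has the expected Gevrey order. That order is automatic if the terms of lowest order in $t$ form a non-degenerate ordinary differential operator (Proposition \ref{Maillet}).

Neither of the two requirements can be dropped (Examples \ref{ex1} and \ref{ex2}). For linear operators in $t\d_t$ and the $x_j\d_{x_j}$, with coefficients depending on $t$, we show that (\ref{stab}) is necessary at the highest level. This gives a characterization when there is only one level (Theorem \ref{Converse}).

We then deduce multisummability with respect to an analytic germ for fully nonlinear equations (Theorem \ref{Germ}). A particular case is
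\begin{equation}\label{higher}
\sum_{j=1}^m\big(x^\alpha\varepsilon^{\alpha'}\big)^{v_j}\,Q_j(x_1\d_{x_1},\dots,x_n\d_{x_n})\,y=G(x,\varepsilon,y),
\end{equation}
where $Q_j$ is a homogeneous matrix polynomial of degree $j$ (Corollary \ref{Monomial}). Equation (\ref{first}) corresponds to $m=v_1=1$ and a scalar $Q_1$.

The proof uses neither Borel transforms nor integration along characteristics. We consider smooth approximate solutions with error $e^{-\Phi}$. Where the covector $-2\d\Phi$ is non-characteristic, such a map can be improved on a small ball in an essentially unique way, so the local improvements can be patched. We construct a family of weights along which this procedure leads from one level to the next. Several ingredients have classical sources. Working level by level with quasi-functions follows \cite{MR,RS}, and almost holomorphic maps go back to Dyn'kin, see \cite{Dy}. Non-characteristic deformations and exponential weights are in the spirit of \cite{Ze,Sj}. The local iteration on shrinking domains is of the kind used in \cite{Ne}. Condition (\ref{stab}) is analogous to Petrovskii's condition for evolution equations, and to the condition on small spheres under which formal solutions converge in \cite{KKS}.

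Our hypotheses exclude the case $\chi_k(0,1,0)=0$, so they do not cover the heat equation. Nor do we recover the results of \cite{LCZ,YY}, where infinitely many singular directions may occur. The levels are always powers of a single germ, and we do not prove the necessity of (\ref{stab}) below the highest level.

Section \ref{S2} recalls multisummability and rephrases it in terms of $\db$. Section \ref{S3} introduces the hypotheses and gives the Gevrey estimate. The main theorem is proved in Section \ref{S4}, and its sharpness is discussed in Section \ref{S5}. Section \ref{S6} contains the application to singularly perturbed equations.

\section{Multisummability and almost holomorphic maps}\label{S2}

We write $\N=\{0,1,\dots\}$ and fix $m\ge1$. The letter $B$ denotes a Euclidean ball centered at $0\in\C^n$, and $\mathcal O_b(B)$ is the space of bounded holomorphic functions on it. Formal series in $t$ have coefficients in $\mathcal O_b(B)^N$. A \emph{sectorial neighborhood} of a compact interval $I\subset\R$ is a set
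$$\{0<|t|<t_0,\ \arg t\in I'\}\times B,$$
where $I'\supset I$ is an open interval and $t$ lies on the Riemann surface of the logarithm. We allow $t_0$, $I'$ and $B$ to be reduced finitely many times without mention.

We use the coordinates $z=(s,x)\in\C^{1+n}$, $s=\log t$, and we put $\theta=t\d_t=\d_s$. For $\beta=(\beta_0,\beta')\in\N^{1+n}$ let $\d^\beta=\theta^{\beta_0}\d_x^{\beta'}$, and let $Du=(\d^\beta u)_{|\beta|\le m}$. On smooth maps these are Wirtinger derivatives. We denote by $|f|_m(z)$ the largest norm at $z$ of the real partial derivatives of $f$ of order at most $m$. Thus $|Df|\le|f|_m$ for the maximum norm.

A smooth map or form $f$ is \emph{$k$--flat} if $|f|_m\le Ce^{-c|t|^{-k}}$ for some $C,c>0$. It is $\infty$--flat if it is zero. A \emph{$k$--precise quasi-function on $I$} is a finite family of bounded holomorphic maps, defined on sectorial neighborhoods of intervals covering $I$, whose differences are $k$--flat.

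A series $\hat f=\sum f_jt^j$ is $1/k$--\emph{Gevrey} if $\|f_j\|\le C^{j+1}j!^{1/k}$. On every sector of opening less than $\pi/k$ such a series is the $1/k$--Gevrey asymptotic expansion of a holomorphic map, which is unique up to a $k$--flat term. These maps form a $k$--precise quasi-function on any $I$, the \emph{quasi-sum} of $\hat f$. Gevrey expansions are compatible with derivatives and with substitution into holomorphic maps. We refer to \cite{Ba,MR} for these facts.

\begin{defi}[Malgrange--Ramis \cite{MR}]\label{def}
Let $\kk=(k_1,\dots,k_p)$, where $0<k_1<\dots<k_p<k_{p+1}=\infty$. A multidirection $\dd\in\R^p$ is \emph{admissible} if the intervals $I_i=[d_i-\frac{\pi}{2k_i},d_i+\frac{\pi}{2k_i}]$ satisfy $I_1\supset\dots\supset I_p$. A series $\hat f$ is \emph{$\kk$--summable in $\dd$} if it is $1/k_1$--Gevrey and there are $k_{i+1}$--precise quasi-functions $f_i$ on $I_i$, $1\le i\le p$, such that $f_i-f_{i-1}$ is $k_i$--flat near $I_i$. Here $f_0$ is the quasi-sum of $\hat f$. The holomorphic map $f_p$ is the \emph{sum} of $\hat f$.
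\end{defi}

The sum is unique, by the scalar case \cite{MR} applied at each $x$. For $p=1$ this is the usual $k_1$--summability. We will replace quasi-functions by smooth maps, using two standard facts.

\begin{lema}\label{dbar}
\begin{enumerate}
\item If $\omega$ is a smooth, $\db$--closed, square integrable $(0,1)$--form on a bounded convex domain of $\C^{1+n}$, then $\db v=\omega$ has a smooth solution with $\|v\|_{L^2}\le C\|\omega\|_{L^2}$. The constant depends only on a bound for the diameter.
\item If $v$ is smooth on a ball $B(a,r)\subset\C^{1+n}$, $r\le1$, then
$$|v|_m(a)\le Cr^{-m-n-1}\Big(\|v\|_{L^2(B(a,r))}+\sup_{B(a,r)}|\db v|_m\Big).$$
\end{enumerate}
\end{lema}

\begin{proof}
(1) is H\"ormander's theorem \cite[Thm.~2.2.3]{Ho}. For (2), take a cut-off $\vartheta$ supported in $B(a,r)$ and equal to $1$ on $B(a,r/2)$. Then $\vartheta v$ is the convolution of the Bochner--Martinelli kernel with $\vartheta\db v+v\db\vartheta$. Let the derivatives fall on $\vartheta\db v$ in the first term and on the kernel in the second.
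\end{proof}

\begin{lema}\label{smooth}
Let $0<k\le\infty$. Every $k$--precise quasi-function on $I$ agrees, up to $k$--flat terms, with a bounded smooth map $f$ on a sectorial neighborhood of $I$ such that $\db f$ is $k$--flat. Conversely, every such $f$ agrees up to $k$--flat terms with a $k$--precise quasi-function on $I$.
\end{lema}

\begin{proof}
We may assume $k<\infty$. The first assertion follows from a partition of unity in $\arg t$. For the second, consider a narrow convex sector $S$, which after a rotation is bisected by $\R_{>0}$. Let $E=e^{-ct^{-k}}$ with $c>0$ small. Then $E$ and $\db(f/E)$ are $k$--flat on $S\times B$. Apply Lemma \ref{dbar} (1) in the coordinates $(t,x)$ to solve $\db v=\db(f/E)$. In the coordinates $z$, the $L^2$--norm of $v$ on a ball of fixed radius is $O(1/|t|)$. By Lemma \ref{dbar} (2), $|v|_m=O(1/|t|)$ after shrinking $S$ and $B$. Hence $f-Ev$ is holomorphic and $Ev$ is $k$--flat. Finitely many such sectors cover $I$.
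\end{proof}

\section{Newton polygons and Gevrey solutions}\label{S3}

In this section we attach symbols to a formal solution $\hat u$ of (\ref{main}) and formulate our hypotheses. The map $F=(F_1,\dots,F_N)$ is holomorphic near $(0,0,D\hat u(0,0))$, and we write $\FF(u)=F(t,x,Du)$. The linearization along $\hat u$ is
$$L=\sum_{|\beta|\le m}\frac{\d F}{\d u_\beta}(t,x,D\hat u)\,\d^\beta=\sum_{v\ge0}\sum_{|\beta|\le m}t^vA_{v\beta}(x)\,\d^\beta .$$
Let $A^l_{v\beta}$ be the $l$th row of $A_{v\beta}$, and let $\mathcal N_l=\{(|\beta|,v)\,|\,A^l_{v\beta}\not\equiv0\}$. We always assume that linearizing does not lower the order of an equation:

\begin{enumerate}
\item[(H0)] For each $l$, the set $\mathcal N_l$ is not empty, and $F_l$ involves no derivative of order greater than $\max\{j\,|\,(j,v)\in\mathcal N_l\}$.
\end{enumerate}

For $k\ge0$, the \emph{$k$--face} of $\mathcal N_l$ is the set of its points $(j,v)$ at which $v-kj$ is minimal. We call $k>0$ a \emph{level} if some $k$--face has more than one point. The levels are the positive slopes of the Newton polygons of the rows, so they are finite in number.

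Write $\eta=(\tau,\xi)\in\C\times\C^n$. Let $\sigma_k(t,x,\eta)$ be the matrix whose $l$th row is $\sum t^vA^l_{v\beta}(x)\eta^\beta$, summed over the $k$--face of $\mathcal N_l$. Let $(m_l,v_l)$ be the rightmost point of that face, and put $M=\sum m_l$ and $v_*=\sum v_l$. These numbers depend on $k$. Then
\begin{equation}\label{Delta}
\Delta_k:=\det\sigma_k=\sum_{j=0}^Mt^{v_*-k(M-j)}\Delta_{k,j}(x,\eta),
\end{equation}
where $\Delta_{k,j}$ is homogeneous of degree $j$ in $\eta$. We call $\chi_k=\Delta_{k,M}$ the \emph{vertex symbol}.

\begin{defi}
The system is \emph{stable at $k>0$} along $\hat u$ if the following conditions hold.
\begin{enumerate}
\item[(H1)] The coefficient of $\xi^\gamma$ in $\Delta_k$ vanishes at $x=0$ to order at least $|\gamma|$.
\item[(H2)] There is a real $\mathcal C^2$ function $\rho$, with a non-degenerate minimum $\rho(0)=0$, such that $\chi_k(x,\tau,\d\rho(x))\ne0$ for $\re\tau>0$ and $x$ near $0$. Here $\d\rho=(\d_{x_1}\rho,\dots,\d_{x_n}\rho)$.
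\end{enumerate}
At $x=0$, (H2) says that $\chi_k(0,1,0)\ne0$. Hence $\Delta_k(t,0,1,0)$ is a nonzero polynomial in $t$. The arguments of its nonzero roots are the \emph{singular directions at $k$}.
\end{defi}

\begin{nota}\label{check}
Suppose $\chi_k(0,1,0)\ne0$. If no $x$--derivative lies on the $k$--faces, as in \cite{Ou1,Ou2}, the system is stable at $k$. More generally, assume (H1), and let $\chi_k^0$ be obtained from $\chi_k$ by keeping only the terms of degree $|\gamma|$ in $x$ in the coefficient of $\xi^\gamma$. If $\chi^0_k(x,\tau,\bar x)\ne0$ for $|x|=1$ and $\re\tau\ge0$, then (H2) holds with $\rho=|x|^2$. Indeed, $r^{-2M}\chi_k(rx,r^2\tau,r\bar x)\to\chi_k^0(x,\tau,\bar x)$ as $r\to0$, and the roots depend continuously on the coefficients.
\end{nota}

The next result is a Maillet type theorem, cf.\ \cite{GT}. We prove the form we need by the method of Nagumo norms \cite{CDRSS}.

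\begin{prop}\label{Maillet}
Assume that $\sigma_0$ does not depend on $\xi$ and that $\chi_0(0,1,0)\ne0$. Let $k>0$ be such that no level is smaller than $k$. If $\hat g$ is $1/k$--Gevrey, then so is $\hat u$.
\end{prop}

\begin{proof}
Here $(m_l,v_l)$ refers to the $0$--face. This point also lies on the $k$--face. Thus every point $(|\beta|,v)$ of $\mathcal N_l$ outside the $0$--face satisfies
$$v-v_l\ge n_{l\beta}:=\lceil\max\{1,k(|\beta|-m_l)\}\rceil .$$
Put $n_0=\lceil km\rceil$ and write $\sigma_0=\diag(t^{v_l})A(x,\tau)$. Choose an integer $J\ge2n_0+\max v_l$ such that $\diag(\tau^{-m_l})A(x,\tau)$ has a bounded inverse for $\tau\ge J$, $x\in B$.

Write $\hat u=\phi+t^J\hat y$, where $\phi$ is a polynomial in $t$ of degree at most $J$ and $\hat y=\sum_{j\ge1}y_jt^j$. Let $\d_J^\beta=(\theta+J)^{\beta_0}\d_x^{\beta'}$. Expanding $F_l$ at $D\phi$ and dividing by $t^{J+v_l}$, we get
\begin{equation}\label{prepared}
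A^l(x,\theta+J)\hat y=\hat g_l^*+\sum_\beta t^{n_{l\beta}}a_{l\beta}(t,x)\d_J^\beta\hat y+G_l\big(t,x,(t^{n_0}\d_J^\beta\hat y)_\beta\big),
\end{equation}
where $\hat g_l^*$ is $1/k$--Gevrey and $a_{l\beta}$, $G_l$ are holomorphic.

Let $r\le1$ be the radius of $B$, and set $\|f\|_j=\sup_B|f(x)|(r-|x|)^{mj}$. These norms decrease with $j$ and satisfy
$$\|fh\|_{i+j}\le\|f\|_i\|h\|_j,\qquad\|\d_x^\gamma f\|_{j+1}\le Cj^{|\gamma|}\|f\|_j\quad(j\ge1,\ |\gamma|\le m).$$
The majorant $[\sum f_jt^j]=\sum\|f_j\|_j\,j!^{-1/k}T^j$ is submultiplicative. Put $Y=[\hat y]$. Since $j^{|\beta|}j!^{1/k}\le(j+n_0)!^{1/k}$, the series $[t^{n_0}\d_J^\beta\hat y]$ is majorized by $CT^{n_0}Y$. Solving (\ref{prepared}) for $y_i$ gains a factor $i^{-m_l}$ in row $l$, and $j^{|\beta|-m_l}j!^{1/k}\le(j+n_{l\beta})!^{1/k}$. So each linear term contributes at most $CT^{n_{l\beta}}[a_{l\beta}]Y$.

Hence $Y$ is majorized by $\Psi(T,TY)$, for a convergent series $\Psi$ with non-negative coefficients. By induction on the coefficients, $Y$ is majorized by the solution of $Z=\Psi(T,TZ)$, which converges by the implicit function theorem.
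\end{proof}

\section{Multisummability of formal solutions}\label{S4}

This section contains the proof of the main theorem. Given a smooth map $g$, we measure the failure of a smooth map $u$ to be a holomorphic solution of $\FF(u)=g$ by its \emph{defect}
$$\df(u)=|\db u|_m+|\FF(u)-g|.$$
The essential point is that the defect can be reduced from one level to the next.

\begin{prop}\label{Key}
Let $0<k<k'\le\infty$, with no level in $(k,k')$. Assume that the system is stable at $k$ and that $d$ is not a singular direction at $k$. Let $u_0$ and $g$ be smooth maps on a sectorial neighborhood of $I=[d-\frac\pi{2k},d+\frac\pi{2k}]$ such that $Du_0$ is asymptotic to $D\hat u$, the form $\db g$ is $k'$--flat, and $\df(u_0)\le Ce^{-c|t|^{-k}}$.

Then there is a smooth map $u$ on a sectorial neighborhood of $I$ such that $u-u_0$ is $k$--flat and $\df(u)\le C'e^{-c'|t|^{-k'}}$. If $k'=\infty$, this means that $\df(u)=0$.
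\end{prop}

\begin{proof}
The proof has five steps. We define a family of weights $\Phi_\nu$ and show that they are non-characteristic. Then we improve an approximate solution on small balls, patch the improvements, and iterate. The parameter $\nu$ plays the role of the position on a ray of the Borel plane. If $k'=\infty$, terms containing $|t|^{k'}$ or $1/q$ are to be omitted.

\medskip
\textbf{1. The weights.} The numbers $m_l,v_l,M$ refer to the $k$--faces. Since no level lies in $(k,k')$, there is $\mu>0$ such that every $(j,v)\in\mathcal N_l$ outside the $k$--face satisfies
\begin{equation}\label{gap}
j\le m_l,\ \ v-v_l\ge k(j-m_l)+\mu,\qquad\text{or}\qquad j>m_l,\ \ v-v_l\ge k'(j-m_l).
\end{equation}
The second case does not occur if $k'=\infty$. By (H0) we can fix an integer $V$ such that $(j,V)$ satisfies (\ref{gap}) for all $l$ and all $j$ up to the order of $F_l$. We say that a map $U$ is \emph{allowed at $z$} if $|DU-Du_0|\le|t|^V$ at $z$. This condition is convex. For small $t$ and $x$ it implies that $\FF(U)$ is defined at $z$ and that
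\begin{equation}\label{lin}
\frac{\d F}{\d u_\beta}(t,x,DU)=\sum_{v<V}t^vA_{v\beta}(x)+O(|t|^V).
\end{equation}

Put $q=k/(k'-k)$, with $q=0$ if $k'=\infty$, and
$$w=e^{ikd}t^{-k},\qquad\phi=\arg w=k(d-\arg t).$$
We choose constants $\epsilon,\nu_0,\delta,\delta',\rho_0,K$ in this order. First, take $\epsilon>0$ with
\begin{equation}\label{eps}
\epsilon(M+1)\le\min\{1/16,\ \mu/k,\ 1/q\}.
\end{equation}
Next take $0<\nu_0\le1$ such that $\df(u_0)\le\exp(-4\nu_0^{1-\epsilon}|w|)$ for small $t$. Set $H=1+\nu_0^{-\epsilon}$ and $\zeta_0=k\epsilon\nu_0^{1-\epsilon}/4$.

As $d$ is not singular, the function $\sum_j(e^{ikd}\zeta)^{j-M}\Delta_{k,j}(0,1,0)$ has no zero for $0<\zeta\le\infty$. By (H1), $\Delta_{k,j}(x,1,\xi)=\Delta_{k,j}(0,1,0)+O(|x|+|x||\xi|)$ when $|x||\xi|\le1$. Hence, if $0<\delta\le1/2$ and $B$ are small enough, there is $c_1>0$ such that
\begin{equation}\label{edge}
\Big|\sum_j(e^{ikd}\zeta)^{j-M}\Delta_{k,j}(x,1,\xi)\Big|\ge c_1
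\end{equation}
whenever $|\zeta|\ge\zeta_0$, $|\arg\zeta|\le2\delta$, $x\in B$ and $|x||\xi|\le\delta$. In particular, $|\chi_k(x,1,0)|\ge c_1$. We may also assume that (H2) and $\rho\ge c|x|^2$ hold on $\overline B$, and that the hypotheses on $u_0$ and $g$ hold for small $t$ on
$$\Pi=\{z\,|\,|\phi|<(\pi+\delta)/2,\ x\in B\}.$$
On $\Pi$ the function $R=\re w+\delta|w|$ satisfies $\delta|w|/2\le R\le2|w|$.

Let $h_1(\phi)$ be smooth, even and non-decreasing in $|\phi|$, with $h_1=0$ for $|\phi|\le\pi/2+\delta/4$ and $h_1\ge H$ for $|\phi|\ge\pi/2+\delta/3$. Let
$$h_2(x)=\delta'\log(1+\rho(x)/\rho_0).$$
Then $2|x||\d h_2|\le C_0\delta'$, where $C_0$ depends only on $\rho$. The number $0<\delta'\le1/C_0$ will be fixed in Step 2. After that, we take $\rho_0>0$ so small that $h_2\ge H$ outside $\frac12B$.

For $K$ large and $\nu\ge\nu_0$ we define
$$\lambda=\nu R,\qquad\omega=(K\nu^q/R)^\epsilon,\qquad\psi_\nu=1+\nu^{-\epsilon}-\omega-h_1(\phi)-h_2(x),$$
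$$\Phi_\nu=\lambda\psi_\nu,\qquad\Omega_\nu=\{z\in\Pi\,|\,\psi_\nu>\epsilon\nu^{-\epsilon}/2\},$$
and also $\kappa=\psi_\nu+\epsilon\omega$ and $r=(K\nu)^{-1/4}$. The sets $\Omega_\nu$ decrease with $\nu$, and their closures in $\C^{1+n}$ lie in $\Pi$.

From now on, the constants $C,c>0$ are independent of $K$, $\nu$ and $z$. On $\Omega_\nu$ the quantities $\psi_\nu,\omega,\kappa$ are at most $H$. The derivatives of $R$ are $O(R)$, so
\begin{equation}\label{basic}
\begin{gathered}
R\ge cK,\qquad\lambda r^4\ge c,\qquad|t|^k\lambda\ge\delta\nu/2,\qquad\kappa\ge\epsilon(\nu^{-\epsilon}/2+\omega),\\
|\nabla\psi_\nu|\le C,\qquad|\nabla\Phi_\nu|+|\nabla^2\Phi_\nu|\le C\lambda.
\end{gathered}
\end{equation}
Moreover, $|t|^k\le C\omega^{1/\epsilon}/K$ and $\lambda|t|^{k'}\le C\nu R^{-1/q}=C(\omega^{1/\epsilon}/K)^{1/q}$. Put
$$\mathcal E=|t|^\mu+\lambda|t|^{k'}+r^{1/4}.$$
By (\ref{eps}) and the lower bound for $\kappa$,
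\begin{equation}\label{small}
\kappa^{-M}\mathcal E\to0\quad\text{and}\quad\nu^\epsilon r^{1/4}\to0\qquad\text{as }K\to\infty,
\end{equation}
uniformly for $\nu\ge\nu_0$ and $z\in\Omega_\nu$. Finally, $\Phi_{\nu_0}\le4\nu_0^{1-\epsilon}|w|$, so that $\df(u_0)\le e^{-\Phi_{\nu_0}}$ on $\Omega_{\nu_0}$ for large $K$.

\medskip
\textbf{2. The symbol along the weights.} A direct computation shows that $\eta=(\tau,\xi):=-2\d\Phi_\nu$ is given by
$$\tau=k\nu\big(\kappa(w+\delta|w|)+iRh_1'(\phi)\big),\qquad\xi=2\lambda\,\d h_2 .$$
In particular, $\re\tau=k\lambda\kappa$. The number $\zeta=\tau/w$ is the sum of $k\nu\kappa(1+\delta e^{-i\phi})$ and a positive multiple of $ih_1'(\phi)e^{-i\phi}$. The derivative $h_1'$ has the sign of $\phi$ and vanishes for $|\phi|\le\pi/2$. So both summands lie in the sector $|\arg\zeta|\le2\delta$. Also $\re\zeta\ge k\nu\kappa/2\ge\zeta_0$.

Let $W=\diag(t^{v_l}\lambda^{m_l})$ and $\widetilde\sigma=W^{-1}\sigma_k(t,x,\eta)$. The $l$th row of $\widetilde\sigma$ is a sum of terms $A^l_{v\beta}(x)(t^k\lambda)^{|\beta|-m_l}(\eta/\lambda)^\beta$ with $|\beta|\le m_l$, so $\widetilde\sigma$ is bounded. We claim that
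\begin{equation}\label{elliptic}
\|\widetilde\sigma^{-1}\|\le C\kappa^{-M}\qquad\text{on }\Omega_\nu .
\end{equation}
It suffices to show that $|\det\widetilde\sigma|\ge c\kappa^M$. By (\ref{Delta}),
\begin{equation}\label{det}
\det\widetilde\sigma=\sum_j(t^k\lambda)^{j-M}\Delta_{k,j}\Big(x,\frac\eta\lambda\Big)=\Big(\frac\tau\lambda\Big)^M\sum_j(e^{ikd}\zeta)^{j-M}\Delta_{k,j}\Big(x,1,\frac\xi\tau\Big).
\end{equation}

The vector $\xi$ is a positive multiple of $\d\rho(x)$. By (H2) and homogeneity, the $M$ roots of $\chi_k(x,\cdot,\xi/\lambda)$ lie in the closed left half-plane. Therefore
$$|\chi_k(x,\eta/\lambda)|\ge c_1(\re\tau/\lambda)^M=c_1(k\kappa)^M .$$
We have $|x||\xi|\le\lambda$, and $|\tau|/\lambda$ has a bound that does not involve $h_2$. By (H1) and (\ref{basic}), the terms with $j<M$ in the first sum of (\ref{det}) add up to at most $C_1/\nu$, with $C_1$ independent of $\delta'$, $\rho_0$ and $K$. Since $\kappa\ge\epsilon\nu^{-\epsilon}/2$ and $\epsilon M<1$, the claim follows for $\nu\ge\nu_1$, where $\nu_1$ is also independent of $\delta'$, $\rho_0$ and $K$.

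For $\nu\le\nu_1$ we have $|\tau|\ge k\epsilon\nu_1^{-\epsilon}\lambda/2$, while $|x||\xi|\le C_0\delta'\lambda$. We now fix $\delta'$ so small that $|x||\xi|\le\delta|\tau|$ in this range. The claim then follows from (\ref{edge}) and the second sum of (\ref{det}).

\medskip
\textbf{3. The local improvement.} In this step and the next we fix $\nu\ge\nu_0$, write $\Phi=\Phi_\nu$, and consider a smooth map $u$ on $\Omega_\nu$ such that
\begin{equation}\label{hyp}
\df(u)\le e^{-\Phi_\nu},\qquad|u-u_0|_m\le|t|^V/2 .
\end{equation}
All assertions hold for $K$ large, independently of $\nu$ and $u$.

We write $X\lesssim Y$ if $X\le e^{C\lambda r^2}Y$. By (\ref{basic}), $\lambda$ is large and $\lambda r^2\ge c\lambda^{1/2}$. Thus constants and fixed powers of $\lambda$, $1/r$, $1/|t|$ and $1/\kappa$ are $\lesssim1$. Since $\Phi\ge\epsilon\lambda\nu^{-\epsilon}/2$, it follows from (\ref{small}) and $R\ge cK$ that
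\begin{equation}\label{absorb}
X\lesssim e^{-\Phi}\quad\Longrightarrow\quad X\le e^{-\Phi/2}\le\exp(-\epsilon\nu^{1-\epsilon}R/4)\le|t|^V/4 .
\end{equation}
In particular, every $U$ with $|U-u|_m\lesssim e^{-\Phi}$ is allowed.

Let $a$ be a point with $B(a,6r)\subset\Omega_\nu$. On this ball $\lambda$ and $t$ vary by a factor $1+O(r)$. For the rest of this step, $\lambda,\eta,\kappa,\mathcal E,W,\widetilde\sigma$ denote their values at $a$. Put
$$E(z)=\exp\big(-\Phi(a)+\eta\cdot(z-a)\big),\qquad J=\lceil\lambda r^{5/4}\rceil,\qquad\varsigma=r/J,\qquad\Lambda=\widetilde\sigma^{-1}W^{-1}.$$
Taylor's formula and (\ref{basic}) give $e^{-\Phi}\lesssim|E|\lesssim e^{-\Phi}$ on the ball. We also have $\|\Lambda^{\pm1}\|\lesssim1$ and $\lambda\varsigma\ge r^{-1/4}/2$.

By Lemma \ref{dbar}, the equation $\db v=\db u/E$ has a solution with $|v|_m\lesssim1$ on $B(a,5r)$. Then $U_0=u-Ev$ is holomorphic there, and $|U_0-u|_m\lesssim e^{-\Phi}$. Since $\Phi\le H\lambda$ and $\lambda|t|^{k'}\to0$, we have $|\db g|_m\le e^{-\Phi-J}$. The same argument gives a holomorphic $g_a$ with $|g_a-g|\lesssim e^{-\Phi-J}$ on $B(a,5r)$. Define
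$$TU=U-\Lambda(\FF(U)-g_a).$$

We claim that if $U,U'$ are holomorphic on $B(z,\varsigma)\subset B(a,5r)$ and allowed at $z$, then
\begin{equation}\label{contraction}
\Big|\frac{TU-TU'}{E}(z)\Big|\le e^{-1}\sup_{B(z,\varsigma)}\Big|\frac{U-U'}E\Big|.
\end{equation}
Indeed, write $U-U'=Ef$ and let $\|f\|$ be the supremum on the right. Cauchy's inequalities give, at $z$,
$$E^{-1}\lambda^{-|\beta|}\d^\beta(Ef)=(\eta/\lambda)^\beta f+O(r^{1/4}\|f\|).$$
We have $\FF(U)-\FF(U')=\sum_\beta\bar A_\beta\d^\beta(Ef)$, where $\bar A_\beta$ is the mean of $\d F/\d u_\beta$ over the segment from $DU'$ to $DU$. By (\ref{lin}), the $l$th row of $\lambda^{|\beta|}W^{-1}\bar A_\beta$ is a finite sum of terms of size $O(|t|^{v-v_l}\lambda^{|\beta|-m_l})$, $v\le V$. By (\ref{gap}) and (\ref{basic}), those outside the $k$--face are $O(|t|^\mu+\lambda|t|^{k'})$. Those on the face are bounded and differ by $O(r)$ from their values at $a$. Hence
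$$E^{-1}W^{-1}\big(\FF(U)-\FF(U')\big)=\widetilde\sigma f+O(\mathcal E\|f\|).$$
By (\ref{elliptic}), the left side of (\ref{contraction}) is $O(\kappa^{-M}\mathcal E\|f\|)$, and the claim follows from (\ref{small}).

Let $U_{j+1}=TU_j$ and $B_j=B(a,5r-j\varsigma)$. By (\ref{hyp}), $X=\sup_{B_0}|(U_1-U_0)/E|$ is $\lesssim1$. We show by induction that, for $j\le J$, the map $U_{j+1}$ is holomorphic on $B_j$ and
$$|U_{j+1}-U_j|\le e^{-j}X|E|\qquad\text{on }B_j .$$
If this holds up to $j$, then $|U_{j+1}-U_0|\le2X|E|$ on $B_j$. Cauchy's inequalities give $|U_{j+1}-u|_m\lesssim e^{-\Phi}$ on $B_{j+1}$, with a constant independent of $j$. So $U_{j+1}$ is allowed on $B_{j+1}$, and (\ref{contraction}) gives the next inequality.

Put $u_a=U_J$. Since $\FF(u_a)-g_a=\Lambda^{-1}(U_J-U_{J+1})$, we obtain
\begin{equation}\label{local}
|u_a-u|_m\lesssim e^{-\Phi},\qquad|\FF(u_a)-g|\lesssim e^{-\Phi-J}\qquad\text{on }B(a,4r).
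\end{equation}

These improvements are essentially unique. Let $b$ be another point with $B(b,6r)\subset\Omega_\nu$ and $|a-b|<2r$. The integer attached to $b$ is at least $J/2$. On $B(a,2r)$ we have
$$u_a-u_b=Tu_a-Tu_b+\Lambda\big(\FF(u_a)-\FF(u_b)\big).$$
Let $X_j$ be the supremum of $|(u_a-u_b)/E|$ on $B(a,2r-j\varsigma)$. By (\ref{local}) and (\ref{contraction}), $X_0\lesssim1$ and $X_{j+1}\le X_j/e+X'$, with $X'\lesssim e^{-J/2}$. Taking $j=\lfloor J/2\rfloor$ and using Cauchy's inequalities, we get
\begin{equation}\label{unique}
|u_a-u_b|_m\lesssim e^{-\Phi-J/2}\qquad\text{on }B(a,r).
\end{equation}

\medskip
\textbf{4. Patching.} Let $\nu'=\nu(1+r^{3/2})$. We construct a smooth map $u'$ such that
\begin{equation}\label{step}
|u'-u|_m+\df(u')\le e^{-\Phi_\nu/2}\quad\text{and}\quad\df(u')\le e^{-\Phi_{\nu'}}\qquad\text{on }\Omega_\nu .
\end{equation}
Take a partition of unity $(\vartheta_a)$ on $\C^{1+n}$ with bounded overlap, such that $\vartheta_a$ is supported in $B(a,r)$ and $|\vartheta_a|_{m+1}\le Cr^{-m-1}$. Define
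$$u'=u+\sum_{B(a,6r)\subset\Omega_\nu}\vartheta_a(u_a-u).$$
By (\ref{hyp}) and (\ref{local}),
\begin{equation}\label{rough}
|u'-u|_m+\df(u')\lesssim e^{-\Phi},
\end{equation}
and (\ref{absorb}) gives the first inequality in (\ref{step}). For the second we use that
\begin{equation}\label{speed}
\d_\nu\Phi_\nu=R(\psi_\nu-\epsilon\nu^{-\epsilon}-\epsilon q\omega)\le R(\psi_\nu-\epsilon\nu^{-\epsilon}),
\end{equation}
and we distinguish two kinds of points $z\in\Omega_\nu$.

Suppose that $B(z,7r)\subset\Omega_\nu$. Then every $\vartheta_b$ whose support contains $z$ occurs in the sum. If $\vartheta_a$ is one of them, then $u'=u_a+\sum_b\vartheta_b(u_b-u_a)$ near $z$. By (\ref{local}) and (\ref{unique}),
$$\df(u')\le\exp\big(-\Phi_\nu-\lambda r^{5/4}/4+C\lambda r^2\big)\qquad\text{at }z.$$
By (\ref{speed}), $\Phi_{\nu'}\le\Phi_\nu+H\lambda r^{3/2}$. As $r$ is small, the inequality follows.

Otherwise $z$ is within distance $7r$ of $\d\Omega_\nu$. By (\ref{basic}) and (\ref{small}),
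$$\psi_\nu(z)\le\epsilon\nu^{-\epsilon}/2+Cr\le3\epsilon\nu^{-\epsilon}/4 .$$
The function $\psi_\nu-3\epsilon\nu^{-\epsilon}/4$ decreases with $\nu$, so it remains non-positive at $z$ for larger values of the parameter. Then (\ref{speed}) gives $\Phi_{\nu'}\le\Phi_\nu-c\lambda\nu^{-\epsilon}r^{3/2}$. Since $\nu^\epsilon r^{1/2}\to0$, this decrease exceeds the loss $C\lambda r^2$ in (\ref{rough}). This proves (\ref{step}).

\medskip
\textbf{5. The iteration.} Define $\nu_{j+1}=\nu_j(1+(K\nu_j)^{-3/8})$, starting from $\nu_0$. The increments of both $\nu_j$ and $\nu_j^{1-\epsilon}$ are at least $cK^{-3/8}$, while $R\ge cK$ on $\Omega_{\nu_0}$. We fix $K$ so large that Steps 3 and 4 apply, that $(\nu_{j+1}/\nu_j)^q\le2$, and that in each of the series
$$\sum_j\exp(-\epsilon\nu_j^{1-\epsilon}R/4),\qquad\sum_j\exp(-\nu_jR/4),$$
every term is at most half of the preceding one.

Starting from $u^{(0)}=u_0$, we apply (\ref{step}) repeatedly and obtain maps $u^{(j+1)}$ on $\Omega_{\nu_j}$. Hypothesis (\ref{hyp}) persists, because by (\ref{absorb}), on $\Omega_{\nu_j}$,
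\begin{equation}\label{total}
\sum_{i\le j}|u^{(i+1)}-u^{(i)}|_m\le2\exp(-\epsilon\nu_0^{1-\epsilon}R/4)\le|t|^V/2 .
\end{equation}

Let $B'$ be a ball on which $h_2\le1/4$, let $K'=4^{1/\epsilon}K$, and let
$$\Pi'=\{z\,|\,|\phi|<\pi/2+\delta/4,\ R>2K',\ x\in B'\}.$$
This set contains a sectorial neighborhood of $I$. If $z\in\Pi'$ and $R\ge K'\nu_j^q$, then $z\in\Omega_{\nu_j}$ and $\Phi_{\nu_j}\ge\nu_jR/2$.

If $k'=\infty$, then $q=0$ and this holds for all $j$. By (\ref{step}), the maps $u^{(j)}$ converge on $\Pi'$, with their derivatives up to order $m$, to a map $u$ with $\db u=0$ and $\FF(u)=g$.

If $k'<\infty$, take a smooth $\vartheta:\R\to[0,1]$ which vanishes near $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Consider on $\Pi'$ the locally finite sum
$$u=u_0+\sum_{j\ge0}\vartheta\Big(\frac R{K'\nu_j^q}\Big)\big(u^{(j+1)}-u^{(j)}\big).$$
The derivatives of the cut-offs are bounded uniformly in $j$. Given $z$, let $i$ be the first index with $R<2K'\nu_i^q$. Then $i\ge1$ and $R\ge K'\nu_i^q$. By (\ref{step}), at $z$,
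$$|u-u^{(i)}|_m+|\db(u-u^{(i)})|_m+\df(u^{(i)})\le C\sum_{j\ge i}e^{-\nu_jR/4}\le2Ce^{-\nu_iR/4}.$$
Since $\nu_iR\ge(2K')^{-1/q}R^{k'/k}$, this gives the required bound for $\df(u)$ when $t$ is small.

In both cases $u-u_0$ is $k$--flat by (\ref{total}).
\end{proof}

We can now state and prove the main result.

\begin{teor}\label{Main}
Let $\hat u$ be a formal solution of (\ref{main}) satisfying \textup{(H0)}. Let $k_1<\dots<k_p$ be positive numbers that include all the levels, and assume that the system is stable at each $k_i$. Let $\dd$ be an admissible multidirection such that no $d_i$ is a singular direction at $k_i$, and let $\hat g$ be $\kk$--summable in $\dd$ with sum $g$.

Then $\hat u$ is $\kk$--summable in $\dd$ if and only if it is $1/k_1$--Gevrey, and in that case its sum satisfies $\FF(u)=g$. The Gevrey condition always holds if $\sigma_0$ does not depend on $\xi$ and $\chi_0(0,1,0)\ne0$.
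\end{teor}

\begin{proof}
The Gevrey condition is necessary by definition, and the last assertion is Proposition \ref{Maillet}. Assume that $\hat u$ is $1/k_1$--Gevrey. By Lemma \ref{smooth}, we can represent the quasi-functions attached to $\hat g$ by smooth maps $g_0,\dots,g_p$, and the quasi-sum of $\hat u$ by a smooth map $u_0$ near $I_1$. Then $Du_0$ is asymptotic to $D\hat u$. If $f$ is a member of the quasi-sum of $\hat u$, then $\FF(f)$ has Gevrey expansion $\hat g$. Hence the defect of $u_0$ with respect to $g_0$ is exponentially small of order $k_1$.

Suppose that $u_{i-1}$ has been constructed, with $Du_{i-1}$ asymptotic to $D\hat u$ and with defect exponentially small of order $k_i$ with respect to $g_{i-1}$. Near $I_i$ the same is true with respect to $g_i$. Proposition \ref{Key}, with $(k,k',d,g)=(k_i,k_{i+1},d_i,g_i)$, provides $u_i$. Thus $u_i-u_{i-1}$ is $k_i$--flat, $\db u_i$ is $k_{i+1}$--flat, and $\FF(u_p)=g$. By Lemma \ref{smooth}, the $u_i$ yield the quasi-functions required in Definition \ref{def}.
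\end{proof}

\begin{nota}
For $n=0$ and $N=1$, stability and the Gevrey condition are automatic. We obtain Braaksma's theorem for every scalar equation $F(t,u,\dots,\theta^mu)=0$ and every formal solution along which $\d F/\d u_m\ne0$. By Remark \ref{check}, the theorem also applies to perturbations of ordinary differential equations as studied in \cite{Ou1,Ou2}.
\end{nota}

\section{Necessity of the stability conditions}\label{S5}

We now examine to what extent the hypotheses are forced. We begin with two equations with convergent data. Both have the single level $1$, and $U=\sum u_j(x)\zeta^j/j!$ denotes the Borel transform of the formal solution.

\begin{eje}\label{ex1}
The equation $u+t\d_xu+(t\theta)^2u=g(x)$ has $\Delta_1=1+t\xi+t^2\tau^2$. So (H2) holds and (H1) fails. We find $(1+\zeta^2)\d_\zeta U+\d_xU=0$, that is, $U=g(x-\arctan\zeta)$. If the circle $|x|=1/4$ is a natural boundary for $g$, then $\hat u$ is $1$--summable in no direction.
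\end{eje}

\begin{eje}\label{ex2}
The equation $u+t(\theta-ax\d_x)u=1/(1-x)$ satisfies (H1), and it satisfies (H2) if $\re a\le0$. Here $U=1/(1-x(1+\zeta)^a)$. If $\re a>0$, the pole $x=(1+\zeta)^{-a}$ tends to $0$ as $\zeta\to\infty$, and $\hat u$ is $1$--summable in no direction, however small $B$ is.
\end{eje}

The second example is an instance of a general fact. Consider a scalar operator of Euler type
$$L=1+t\sum_{|\beta|\le m}a_\beta(t)\,\theta^{\beta_0}(x_1\d_{x_1})^{\beta_1}\cdots(x_n\d_{x_n})^{\beta_n},\qquad a_\beta\in\C\{t\},$$
of order exactly $m$. It is bijective on formal series, and it satisfies (H0), (H1) and $\sigma_0=1$. Its vertex symbols have the form $\chi_k=p_k(\tau,x_1\xi_1,\dots,x_n\xi_n)$, with $p_k$ a homogeneous polynomial. Let $\kk$ be the tuple of its levels. Substituting a power of $t$ for $t$, we normalize $L$ so that $k_p>1/2$.

\begin{teor}\label{Converse}
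Assume that $p_k(1,0)\ne0$ for every level $k$, and consider the condition
\begin{equation}\label{toric}
p_k(\tau,\mu)\ne0\qquad\text{for }\re\tau>0,\ \mu\in\R_{\ge0}^n .
\end{equation}
\begin{enumerate}
\item If (\ref{toric}) holds at every level, then $L$ is bijective on the $\kk$--summable series in each admissible multidirection without singular components.
\item If (\ref{toric}) fails at $k=k_p$, then for every $d$ there is a series $\hat g$, $k$--summable in the direction $d$, such that $L^{-1}\hat g$ is not $\kk$--summable in any $\dd$ with $d_p=d$.
\end{enumerate}
In particular, if $k$ is the only level and $d$ is not singular, $L$ is bijective on the $k$--summable series in the direction $d$ if and only if (\ref{toric}) holds.
\end{teor}

\begin{proof}
(1) This is Theorem \ref{Main} with $\rho=|x|^2$.

(2) By continuity of the roots and homogeneity, $p_k(\tau_0,\mu)=0$ for some $\mu\in\N^n\setminus\{0\}$ and $\re\tau_0>0$. Define ordinary differential operators $L_j$ by $L(f(t)x^{j\mu})=x^{j\mu}L_jf$. We first find rapidly growing solutions of $L_jh=0$.

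The operator $t^{-v_*}j^{-m}L_j$ is a polynomial in $\theta/j$. For $j|t|^k\ge1$ its coefficients differ by $O(|t|+1/(j|t|^k))$ from those of $p_k(\theta/j,\mu)$. Let $r_j=Tj^{-1/k}$, with $T$ large, and let $t_0$ be small. For $r_j/4\le|t|\le t_0$, the equation $L_jh=0$ becomes
$$\theta Y=jA(t,j)Y,\qquad Y=((\theta/j)^ih)_{0\le i<m},$$
where $A$ is as close as we wish to a constant matrix $A_\infty$ with eigenvalue $\tau_0$. Let $Y_0$ be a corresponding eigenvector.

Choose $0<c<\re\tau_0$ different from the real parts of all eigenvalues of $A_\infty$. Lyapunov's construction on the two spectral subspaces gives a Hermitian matrix $\Theta$ with $\re\langle\Theta(A_\infty-c)Y,Y\rangle>0$ for $Y\ne0$. Then $\langle\Theta Y_0,Y_0\rangle>0$, and we may assume that the same inequality holds for $A$.

For large $j$, let $h_j$ be the solution with $Y(r_je^{id})=Y_0$. Along the ray $\arg t=d$, the derivative of $\langle\Theta Y,Y\rangle$ with respect to $\log|t|$ is at least $2cj\langle\Theta Y,Y\rangle$. Thus
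\begin{equation}\label{growth}
|Y(t)|\ge c'(|t|/r_j)^{cj},\qquad\arg t=d,\quad r_j\le|t|\le t_0 .
\end{equation}
On the other hand, Gronwall's lemma gives $|h_j|\le C^j$ for $r_j/4\le|t|\le4r_j$ and $|\arg t-d|\le\pi$.

Fix $\pi/2k<b'<b<\pi$, and let $\Gamma_j$ be the positively oriented arc $|t|=r_j$, $|\arg t-d|\le b$. The function
$$f_j(t)=\frac1{2\pi i}\int_{\Gamma_j}\frac{h_j(\zeta)}{\zeta-t}\,d\zeta,\qquad|t|<r_j,$$
continues analytically across $\Gamma_j$ as the sum of $h_j$ and the same integral. Deforming the arc outwards, we see that $|f_j|\le C^j$ for $|t|\le r_j/2$, and also for $|t|\le2r_j$, $|\arg t-d|\le b'$. On this sector $|f_j-h_j|\le C^j$ for $3r_j/2\le|t|\le t_0$.

Since $L_jh_j=0$, Cauchy's inequalities show that $g_j=L_jf_j$ is bounded by $C_1^j$ on the disc $|t|\le r_j/4$ and on a fixed sector $S$, bisected by $d$, of opening greater than $\pi/k$. Its Taylor remainder of order $i$ is therefore at most $3C_1^j(8|t|/r_j)^i$ on $S$. As $\sum_j2^{-j}j^{i/k}\le C^{i+1}i!^{1/k}$, the function $\sum_jg_j(t)x^{j\mu}$ has a $1/k$--Gevrey expansion $\hat g$ on $S$, uniformly for $|x^\mu|\le1/2C_1$. So $\hat g$ is $k$--summable in the direction $d$.

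The coefficient of $x^{j\mu}$ in $L^{-1}\hat g$ is the Taylor series of $f_j$. Suppose that $L^{-1}\hat g$ had a sum as in the statement. By uniqueness of sums and analytic continuation, the coefficient of $x^{j\mu}$ in that sum would be $f_j$. Cauchy's inequalities in $x$ would give $|f_j|\le C^j$, and hence $|h_j|\le C^j$, on a fixed disc centered at a point of the ray. This contradicts (\ref{growth}), since $r_j\to0$.
\end{proof}

\section{Multisummability in a germ for singularly perturbed PDEs}\label{S6}

We finally apply Theorem \ref{Main} to equations that are singular along the zero set of a germ $P\in\C\{x\}\setminus\{0\}$, $P(0)=0$. Perturbation parameters are included among the variables $x$. The idea is to treat $t=P(x)$ as an independent variable.

We recall some facts from \cite{MS}, see also \cite{CMS}. Generalized Weierstrass division by $P$, for a fixed monomial order, gives a decomposition $f=P\mathcal Qf+\mathcal Rf$ on $\C[[x]]$. The operators $\mathcal Q$ and $\mathcal R$ are bounded on the bounded holomorphic functions of suitable, arbitrarily small, polydiscs. Put $\hat T\hat y=\sum_j\mathcal R\mathcal Q^j(\hat y)t^j$. The series $\hat y$ is $P$--$k$--summable in a direction if and only if $\hat T\hat y$ is $k$--summable in that direction, with coefficients in some $\mathcal O_b(B)^N$. When $P$ is a monomial, this is the notion studied in \cite{CDMS,Ca}.

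Accordingly, we say that $\hat y$ is \emph{$P$--$\kk$--summable in $\dd$} if $\hat T\hat y$ is $\kk$--summable in $\dd$. Its sum is obtained by setting $t=P(x)$ in the sum of $\hat T\hat y$.

\begin{lema}\label{lift}
If $\hat u(t,x)$ is $\kk$--summable in $\dd$ with sum $u$, then $\hat y=\hat u(P(x),x)$ is $P$--$\kk$--summable in $\dd$ with sum $u(P(x),x)$.
\end{lema}

\begin{proof}
We have $\hat T\hat y=\mathcal T(t)\hat u$, where
$$\mathcal T(t)=\mathcal R(1-t\mathcal Q)^{-1}=1+(t-P)\mathcal Q(1-t\mathcal Q)^{-1}.$$
This is a holomorphic family of bounded operators for small $t$. So it preserves all the conditions of Definition \ref{def}, and it does not change values at $t=P(x)$.
\end{proof}

Let $X=(X_1,\dots,X_{n'})$ be holomorphic vector fields that vanish at the origin and satisfy $X_iP=b_iP$, with $b=(b_1,\dots,b_{n'})$ holomorphic. They need not commute. Write $X^\gamma=X_1^{\gamma_1}\cdots X_{n'}^{\gamma_{n'}}$. Given positive integers $v_1,\dots,v_m$ and $v_0=0$, consider the system
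\begin{equation}\label{germeq}
G\big(x,(P^{v_{|\gamma|}}X^\gamma y)_{|\gamma|\le m}\big)=0,\qquad y\in\C^N .
\end{equation}
We assume that $G(x,(y_\gamma))$ is holomorphic at the origin, that $G(0)=0$, and that $\d G/\d y_0(0)$ is invertible. Let $\varphi(x)$, $\varphi(0)=0$, be the solution of $G(x,\varphi,0)=0$, and put
$$Q_j(x,\omega)=\sum_{|\gamma|=j}\frac{\d G}{\d y_\gamma}(x,\varphi(x),0)\,\omega^\gamma,\qquad\omega\in\C^{n'}.$$
The lower convex hull of the points $(j,v_j)$ has vertices at $0=j_0<\dots<j_p=m$ and slopes $0<k_1<\dots<k_p$. Let $E_i$ be the set of $j$ such that $(j,v_j)$ lies on the $i$th edge.

\begin{teor}\label{Germ}
Assume that for each $i=1,\dots,p$ there is a real $\mathcal C^2$ function $\rho$, with a non-degenerate minimum at $0$, such that
$$\det Q_{j_i}\big(x,\tau b(x)+X\rho(x)\big)\ne0\qquad\text{for }\re\tau>0\text{ and }x\text{ near }0 .$$
Then (\ref{germeq}) has a unique formal solution $\hat y\in\C[[x]]^N$ with $\hat y(0)=0$. It is $P$--$\kk$--summable in every admissible $\dd$ such that no $d_i$ is the argument of a nonzero root of
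$$\det\sum_{j\in E_i}t^{v_j}Q_j(0,b(0)).$$
Its sum is a solution of (\ref{germeq}).
\end{teor}

\begin{proof}
By the implicit function theorem, (\ref{germeq}) expresses $y$ in terms of $x$ and the $P^{v_{|\gamma|}}X^\gamma y$ with $\gamma\ne0$. These operators raise the order of vanishing at the origin. This gives the existence and uniqueness of $\hat y$.

Put $\widetilde X_i=X_i+b_i\theta$, so that $X_i(f(P,x))=(\widetilde X_if)(P,x)$. Consider the system
$$G\big(x,(t^{v_{|\gamma|}}\widetilde X^\gamma u)_{|\gamma|\le m}\big)=0,$$
which is of the form (\ref{main}). It has a formal solution $\hat u=\varphi+O(t)$. Its coefficients are found recursively by inverting $Q_0(x)$, so they are holomorphic on a common ball. By uniqueness, $\hat y=\hat u(P,x)$.

The linearization along $\hat u$ is
$$\sum_\gamma t^{v_{|\gamma|}}\Big(\frac{\d G}{\d y_\gamma}(x,\varphi,0)+O(t)\Big)\widetilde X^\gamma .$$
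As the slopes are positive, the terms $O(t)$ and the lower order parts of the $\widetilde X^\gamma$ lie strictly above the polygon. The matrices $Q_{j_i}(0,b(0))$, $0\le i\le p$, are invertible, so every $\mathcal N_l$ contains all the vertices. Hence (H0) holds, the levels are $k_1,\dots,k_p$, and
$$\sigma_0=Q_0(x),\qquad\sigma_{k_i}=\sum_{j\in E_i}t^{v_j}Q_j\big(x,\tau b(x)+X(x,\xi)\big),$$
where $X(x,\xi)$ is the tuple of symbols of the vector fields. These symbols vanish at $x=0$, which gives (H1). Condition (H2) is our hypothesis. We conclude by Theorem \ref{Main} and Lemma \ref{lift}.
\end{proof}

The hypothesis forces $b(0)\ne0$. Vector fields with this property exist, for instance, for every weighted homogeneous $P$. For monomials we take the variables $(x,\varepsilon)$, the fields $X_i=x_i\d_{x_i}$, for which $b=\alpha$, and $\rho=|x|^2+|\varepsilon|^2$.

\begin{coro}\label{Monomial}
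Consider equation (\ref{higher}), where the $v_j$ are positive integers, $G(0)=0$ and $B_0=\d_yG(0)$ is invertible. Assume that at each vertex $j>0$ of the polygon
$$\det Q_j(\tau\alpha+\mu)\ne0\qquad\text{for }\re\tau>0,\ \mu\in\R^n_{\ge0}.$$
Then the unique formal solution without constant term is $x^\alpha\varepsilon^{\alpha'}$--$\kk$--summable. Its possible singular directions at $k_i$ are the arguments of the nonzero roots of $\det\sum_{j\in E_i}t^{v_j}Q_j(\alpha)$, where $Q_0=-B_0$.
\end{coro}

\begin{eje}
Suppose that all $\alpha_i>0$. The hypothesis holds at $j=1$ or $j=2$ whenever $Q_j$ is a nonzero scalar form with non-negative coefficients. Indeed, a nonzero polynomial in $\tau$ of degree at most two with non-negative coefficients has no root in $\re\tau>0$. The case $m=v_1=1$ is \cite[Thm.~6.1]{Ca}, with the same singular directions.

For $P=\varepsilon x_1x_2x_3$, the formal solution of
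$$P^3\sum_{i=1}^3(x_i\d_{x_i})^2y+P\sum_{i=1}^3x_i\d_{x_i}y=G(x,\varepsilon,y)$$
is $P$--$(1,2)$--summable. The possible singular directions are the arguments of the eigenvalues of $B_0$ at level $1$, and $\pm\pi/2$ at level $2$. The principal symbol is irreducible, so the operator on the left is not a polynomial in a single vector field.
\end{eje}

\begin{thebibliography}{99}

\bibitem{Ba} W. Balser, \emph{Formal power series and linear systems of meromorphic ordinary differential equations}, Universitext, Springer, 2000.

\bibitem{Br} B. L. J. Braaksma, Multisummability of formal power series solutions of nonlinear meromorphic differential equations, \emph{Ann. Inst. Fourier} 42 (1992), 517--540.

\bibitem{CDMS} M. Canalis-Durand, J. Mozo-Fern\'andez, R. Sch\"afke, Monomial summability and doubly singular differential equations, \emph{J. Differential Equations} 233 (2007), 485--511.

\bibitem{CDRSS} M. Canalis-Durand, J.-P. Ramis, R. Sch\"afke, Y. Sibuya, Gevrey solutions of singularly perturbed differential equations, \emph{J. Reine Angew. Math.} 518 (2000), 95--129.

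\bibitem{Ca} S. A. Carrillo, Summability in a monomial for some classes of singularly perturbed partial differential equations, \emph{Publ. Mat.} 65 (2021), 83--127.

\bibitem{CH} S. A. Carrillo, C. A. Hurtado, Formal $P$-Gevrey series solutions of first order holomorphic PDEs, arXiv:2002.04404.

\bibitem{CL} S. A. Carrillo, A. Lastra, Formal Gevrey solutions -- in analytic germs -- for higher order holomorphic PDEs, arXiv:2106.12092.

\bibitem{CMS} S. A. Carrillo, J. Mozo-Fern\'andez, R. Sch\"afke, Tauberian theorems for $k$--summability with respect to an analytic germ, arXiv:1903.08898.

\bibitem{Dy} E. M. Dyn'kin, The pseudoanalytic extension, \emph{J. Anal. Math.} 60 (1993), 45--70.

\bibitem{GT} R. G\'erard, H. Tahara, \emph{Singular nonlinear partial differential equations}, Vieweg, 1996.

\bibitem{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the $\db$ operator, \emph{Acta Math.} 113 (1965), 89--152.

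\bibitem{KKS} M. Kashiwara, T. Kawai, J. Sj\"ostrand, On a class of linear partial differential equations whose formal solutions always converge, \emph{Ark. Mat.} 17 (1979), 83--91.

\bibitem{LCZ} Z. Luo, H. Chen, C. Zhang, Exponential type Nagumo norms and summability of formal solutions of singular partial differential equations, \emph{Ann. Inst. Fourier} 62 (2012), 571--618.

\bibitem{LMS} D. A. Lutz, M. Miyake, R. Sch\"afke, On the Borel summability of divergent solutions of the heat equation, \emph{Nagoya Math. J.} 154 (1999), 1--29.

\bibitem{MR} B. Malgrange, J.-P. Ramis, Fonctions multisommables, \emph{Ann. Inst. Fourier} 42 (1992), 353--368.

\bibitem{MS} J. Mozo-Fern\'andez, R. Sch\"afke, Asymptotic expansions and summability with respect to an analytic germ, \emph{Publ. Mat.} 63 (2019), 3--79.

\bibitem{Ne} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, \emph{J. Appl. Math. Mech.} 48 (1984), 133--139.

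\bibitem{Ou1} S. \=Ouchi, Multisummability of formal solutions of some linear partial differential equations, \emph{J. Differential Equations} 185 (2002), 513--549.

\bibitem{Ou2} S. \=Ouchi, Multisummability of formal power series solutions of nonlinear partial differential equations in complex domains, \emph{Asymptot. Anal.} 47 (2006), 187--225.

\bibitem{RS} J.-P. Ramis, Y. Sibuya, A new proof of multisummability of formal solutions of non linear meromorphic differential equations, \emph{Ann. Inst. Fourier} 44 (1994), 811--848.

\bibitem{Sj} J. Sj\"ostrand, Singularit\'es analytiques microlocales, \emph{Ast\'erisque} 95 (1982).

\bibitem{TY} H. Tahara, H. Yamazawa, Multisummability of formal solutions to the Cauchy problem for some linear partial differential equations, \emph{J. Differential Equations} 255 (2013), 3592--3637.

\bibitem{YY} H. Yamazawa, M. Yoshino, Parametric Borel summability for some semilinear system of partial differential equations, \emph{Opuscula Math.} 35 (2015), 825--845.

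\bibitem{Ze} M. Zerner, Domaines d'holomorphie des fonctions v\'erifiant une \'equation aux d\'eriv\'ees partielles, \emph{C. R. Acad. Sci. Paris} 272 (1971), 1646--1648.

\end{thebibliography}

\end{document}
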